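\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator*{\osc}{osc}

\title[Discontinuities of the depinning force]{Pinning in periodic media: calibration of equilibria and discontinuities of the depinning force}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

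\begin{abstract}
We determine the discontinuities of the depinning force, as a function of the mean slope, for Frenkel--Kontorova models and for semilinear parabolic equations in periodic media, in every dimension. They are exactly the resonant slopes at which the depinning force is positive. No non-degeneracy or genericity is assumed, and at a rational slope the jump is at least a fixed fraction of the depinning force. For the standard Frenkel--Kontorova chain with any non-zero amplitude, the set of discontinuities is exactly $\Q$. The main tool is an asymptotic calibration, built from equilibria that have a nearby slope and need not minimize the energy.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

An elastic object lying in a periodic landscape can resist a constant force. The basic example is the Frenkel--Kontorova chain
\begin{equation}\label{e:FK}
\dot u_j=u_{j+1}-2u_j+u_{j-1}-\frac{K}{2\pi}\sin(2\pi u_j)+F,\qquad j\in\Z,
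\end{equation}
which is used to describe dislocations, charge density waves and dry friction. Its continuous counterpart is the equation
\begin{equation}\label{e:PDE}
\partial_tu=\dv(A(x)\nabla u)-\partial_uW(x,u)+F,\qquad x\in\R^d,
\end{equation}
for the height of an interface in a medium that is periodic in $x$ and in $u$. In both models, configurations with mean slope $p$ remain trapped as long as $F\ge0$ does not exceed a threshold $F_c(p)$, called the \emph{depinning force}, and they escape for larger forces.

The dependence of $F_c$ on $p$ is arithmetic. A chain whose slope is close to a rational number consists of long commensurate stretches separated by isolated defects, the \emph{discommensurations}. One expects the defects to yield before the stretches do, so that $F_c$ should jump at rational slopes and be continuous at irrational ones. In this paper we prove that the jump occurs whenever $F_c(p)>0$, and we describe all the discontinuities of $F_c$ in any dimension.

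\subsection{Previous contributions and relevant works}
For chains, the study of the depinning force goes back to Aubry and his collaborators \cite{AL,PA}; see also \cite{Mac}, and \cite{BM} for the dynamics. Qin and Wang \cite{QW} related the vanishing of $F_c(p)$ to the existence of invariant circles for the associated twist map. Continuity at irrational slopes is established in \cite{QW,WMWQ}. At a rational slope the two one-sided limits of $F_c$ exist, do not exceed $F_c(p)$, and govern the depinning of discommensurations \cite{ABM}. The remaining question is whether these limits are always \emph{strictly} smaller than $F_c(p)$ when $F_c(p)>0$. For \eqref{e:PDE}, the pinning transition was analyzed by Dirr and Yip \cite{DY}.

For energy minimizers, the analogous arithmetic effects are well understood. The minimal average energy has a corner at a resonant slope precisely when the minimizers leave gaps (cf. \cite{Ma90,Se}, and \cite{FM} for phase transitions). This theory does not apply to the equilibria that survive up to the threshold, since they are not ground states.

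Jumps of pinning thresholds have been found in other models. For bistable fronts on $\Z^2$ the phenomenon is called crystallographic pinning. It was proved in all rational directions for the sawtooth nonlinearity and its perturbations \cite{CMV,MP}. Hoffman and Mallet-Paret \cite{HM} proved it in the coordinate directions for smooth nonlinearities, by a center manifold reduction, assuming that the equilibrium at the threshold is unique and that a quadratic coefficient does not vanish. For Bernoulli free boundary problems, such jumps produce facets. They were computed in a lattice model by Feldman and Smart \cite{FS}, and exhibited in examples of periodic media by Feldman \cite{Fe}.

These arguments rely on a special structure or on a non-degenerate bifurcation. We do not know of an earlier proof of the jump for \eqref{e:FK} or \eqref{e:PDE} without such an assumption, nor of one for slopes that are only partially resonant.

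\subsection{Main results of the paper}
A slope $p\in\R^d$ is called \emph{resonant} if $p\cdot k\in\Z$ for some $k\in\Z^d\setminus\{0\}$. We consider \eqref{e:PDE} and a general class of Frenkel--Kontorova models on $\Z^d$, which includes chains with a nonlinear twist interaction. For all of them we prove that
\[
F_c\text{ is discontinuous at }p\quad\Longleftrightarrow\quad p\text{ is resonant and }F_c(p)>0
\]
(Theorem \ref{t:main}). At a rational slope we obtain the quantitative estimate
\[
\limsup_{p'\to p,\ p'\ne p}F_c(p')\le\kappa\,F_c(p),
\]
where $\kappa<1$ depends only on $p$ and on upper and lower bounds for the coefficients (Theorem \ref{t:rational}). In particular, $\kappa$ does not deteriorate when $F_c(p)$ is very small. We also show that $F_c$ is positive at all rational slopes for generic potentials, and for harmonic lattices whose potential is any non-constant trigonometric polynomial (Theorem \ref{t:positive}). Hence, for every $K\neq0$, the depinning force of \eqref{e:FK} is discontinuous exactly at the rational numbers.

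\subsection{The calibration argument}
Our method comes from the theory of non-local phase transitions. Alberti and Bellettini \cite{AB} showed how to recover, from the inverse of a monotone profile, a potential for which that profile is optimal. Davoli and Tasso \cite{DT} use this construction to distribute a potential among the individual directions of interaction. Each piece of the energy is then minimized by the same profile, which may belong to a nearby problem. They call the resulting lower bound an asymptotic calibration.

We apply this idea to the equilibria with slopes $p_n\to p$. They form ordered families with gaps. We fill the gaps by linear interpolation and distribute the potential among the bonds accordingly. This gives a non-negative functional $\E$ which vanishes on the interpolated family. In the continuous model, $\E$ is the classical excess of Weierstrass; see \cite{CEF} for non-local versions of that theory.

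Since the equilibria are not minimizers, the calibration has an error. The new observation is that this error is controlled by $\E$ itself. Suppose that $p$ satisfies a resonance which the $p_n$ do not. The corresponding lattice translation displaces the interpolated family by an amount $\sigma\ge0$, and two estimates hold:
\begin{itemize}
\item the error is $O(\sigma^2)$, because it is quadratic in the size of the gaps;
\item a configuration that is invariant under the translation has excess at least of order $\sigma^2$.
\end{itemize}
Gronwall's lemma then shows that a configuration with slope $p$ cannot cross the region $\{\sigma>0\}$ unless the force exceeds $\lim_n F_c(p_n)$ by a definite amount. No spectral information on the equilibria is needed.

\subsection{Outline of the paper}
Section \ref{s:setting} contains the assumptions and the statements. In Section \ref{s:hulls} we construct ordered families of equilibria and fill their gaps. Section \ref{s:cont} deals with continuity, and Section \ref{s:pos} with positivity at rational slopes. The jump is proved in Section \ref{s:jump}. It rests on a crossing estimate, which is derived from the calibration in Section \ref{s:calib}.

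\section{Setting of the problem and main results}\label{s:setting}

\subsection{Notation}
Let $d\ge1$. The space $X$ is either $\Z^d$ with the counting measure or $\R^d$ with the Lebesgue measure. We set $Q:=X\cap[0,1)^d$ and $Q^*:=X\cap[-1,2]^d$, and we write $B_r(x)$ for closed balls in $X$. On $\Z^d$, all $C^j$-norms are understood as supremum norms. The \emph{translates} of $u\colon X\to\R$ are the functions
\[
\tau_{k,l}u:=u(\cdot+k)+l,\qquad (k,l)\in\Z^d\times\Z.
\]
We call $u$ \emph{plane-like with slope} $p$ if $u(x)-p\cdot x$ is bounded. When $X=\R^d$ we also require $u\in C^2$, with bounded first and second derivatives. For $p\in\R^d$ we define
\[
\Gamma_p:=\{k\in\Z^d\mid p\cdot k\in\Z\},\qquad
\Pi_p:=\{p'\in\R^d\mid p'\cdot k=p\cdot k\ \text{ for all }k\in\Gamma_p\}.
\]
Thus $\Pi_p=\R^d$ if $p$ is not resonant, and $\Pi_p=\{p\}$ if $p\in\Q^d$. The group $G_p:=p\cdot\Z^d+\Z$ is dense in $\R$ unless $p\in\Q^d$. We call $u$ \emph{$p$-periodic} if $u(x+k)=u(x)+p\cdot k$ for all $k\in\Gamma_p$.

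\subsection{The two models}
We study the equation
\begin{equation}\label{e:flow}
\partial_tv=\A v+F,\qquad F\in\R.
\end{equation}
In the \emph{discrete model}, $X=\Z^d$ and
\[
\A u(x):=-\sum_{h\in N}\partial_1H_h(u(x),u(x+h)).
\]
Here $N=-N\subset\Z^d\setminus\{0\}$ is a finite set containing the coordinate unit vectors. We assume that, for some $\Lambda\ge1$ and all $h\in N$:
\begin{enumerate}
\item[(H.1)] $H_h\in C^3(\R^2)$ and $H_h(s,s')=H_{-h}(s',s)=H_h(s+1,s'+1)$;
\item[(H.2)] the second and third derivatives of $H_h$ are bounded by $\Lambda$, and $-\partial_1\partial_2H_h\ge\Lambda^{-1}$.
\end{enumerate}
For $d=1$ and $N=\{\pm1\}$, the function $H_1$ generates an exact twist map. The choice $H_h(s,s')=\frac12J(h)(s-s')^2+(V(s)+V(s'))/\#N$, with $J(h)=J(-h)>0$ and $V$ one-periodic, gives the \emph{harmonic lattice}
\begin{equation}\label{e:harm}
\A u(x)=\sum_{h\in N}J(h)\big(u(x+h)-u(x)\big)-V'(u(x)).
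\end{equation}

In the \emph{continuous model}, $X=\R^d$ and $\A u:=\dv(A\nabla u)-\partial_uW(x,u)$. We assume that:
\begin{enumerate}
\item[(H.3)] $A$ is a smooth $\Z^d$-periodic field of symmetric matrices with $A\ge\Lambda^{-1}\mathrm{Id}$, the potential $W$ is smooth and $\Z^{d+1}$-periodic, and the $C^5$-norms of $A$ and $W$ are at most $\Lambda$.
\end{enumerate}
We refer to $d$, $N$ and $\Lambda$ as the \emph{structural constants}. Unless a model is specified, every statement below concerns both.

\subsection{The depinning force}
An \emph{equilibrium at force $F$} is a solution of $\A u+F=0$.

\begin{definition}[Depinning force]
For $p\in\R^d$ we set
\[
F_c(p):=\sup\{F\mid\text{there is a plane-like equilibrium with slope $p$ at force }F\}.
\]
\end{definition}

We show in Section \ref{s:hulls} that $F_c$ is finite, non-negative and upper semicontinuous, and that for $0\le F\le F_c(p)$ there are equilibria whose translates are ordered. The definition therefore agrees with the one based on Birkhoff configurations that is customary for chains.

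\subsection{Main results}

\begin{theorem}[Discontinuities of the depinning force]\label{t:main}
Let $p\in\R^d$.
\begin{enumerate}
\item[(i)] The restriction of $F_c$ to $\Pi_p$ is continuous at $p$.
\item[(ii)] If $p$ is resonant and $F_c(p)>0$, then
\[
\limsup_{p'\to p,\ p'\notin\Pi_p}F_c(p')<F_c(p).
\]
\end{enumerate}
Consequently, $F_c$ is discontinuous at $p$ if and only if $p$ is resonant and $F_c(p)>0$.
\end{theorem}

\begin{theorem}[Size of the jump at rational slopes]\label{t:rational}
For every $p\in\Q^d$ there is $\kappa<1$, depending only on $p$ and on the structural constants, such that
\[
\limsup_{p'\to p,\ p'\neq p}F_c(p')\le\kappa F_c(p).
\]
\end{theorem}

\begin{theorem}[Positivity at rational slopes]\label{t:positive}
We have $F_c(p)>0$ for all $p\in\Q^d$ in each of the following cases.
\begin{enumerate}
\item[(i)] $\A$ is the harmonic lattice \eqref{e:harm}, and $V$ is a non-constant trigonometric polynomial.
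\item[(ii)] $\A u=\A_0u-\partial_uV$, where $\A_0$ is any of the operators above and $V$ belongs to a residual subset, depending on $\A_0$, of $C^\infty(\R/\Z)$ in the discrete model or of $C^\infty(\R^{d+1}/\Z^{d+1})$ in the continuous one.
\end{enumerate}
\end{theorem}

For $d=1$ the resonant slopes are the rational ones, so we obtain the following.

\begin{corollary}
For every $K\ne0$, the depinning force of the chain \eqref{e:FK} is continuous at every irrational slope and discontinuous at every rational slope.
\end{corollary}

Theorem \ref{t:main}(i) is proved in Section \ref{s:cont}; for chains it recovers the continuity result of \cite{QW,WMWQ}. Theorem \ref{t:positive} is proved in Section \ref{s:pos}. Theorems \ref{t:main}(ii) and \ref{t:rational} follow in Section \ref{s:jump} from Propositions \ref{p:compact} and \ref{p:cross}.

\section{Ordered families of equilibria}\label{s:hulls}

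In this section, constants depend only on the structural constants and on a bound for $|p|$, unless stated otherwise.

\subsection{Standard estimates}
If $y=v-u$, the mean value theorem gives
\[
\A v-\A u=\sum_{h\in N}a_h(x)\,y(x+h)-c(x)y\qquad\text{or}\qquad \A v-\A u=\dv(A\nabla y)-c(x)y,
\]
with $\Lambda^{-1}\le a_h\le\Lambda$ and $|c|\le C$. We use the following consequences. On the lattice they are elementary, and (E.2)--(E.3) follow by iterating along lattice paths. For the continuous model see \cite{GT,Li}.
\begin{enumerate}
\item[(E.1)] For a plane-like datum $u$, equation \eqref{e:flow} has a unique global solution $v$ such that $v-u$ is bounded on bounded time intervals. The flow commutes with translations and obeys the comparison principle. If $u$ is an equilibrium at force $F-\ep$, with $\ep\ge0$, then
\[
\ep e^{-Ct}\le\partial_tv\le\ep e^{Ct}.
\]
If, in addition, $v-u$ is bounded for all times, then $v(t)$ converges locally uniformly to a plane-like equilibrium at force $F$.
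\item[(E.2)] If $y=v-u\ge0$ and $\A v-\A u\le\ep$, with $\ep\ge0$, then $\int_{B_r(x)}y\le C_r(\inf_{B_r(x)}y+\ep)$.
\item[(E.3)] If $u\le v$ are equilibria at the same force, then $\|v-u\|_{C^2(B_r(x))}\le C_r\,(v-u)(x)$. In the continuous model, $C_r$ also depends on a bound for $\nabla u$ and $\nabla v$.
\item[(E.4)] If $v$ starts from a plane-like equilibrium $u$ at force $F-\ep<F$, then for all $i\in\Z^d$ and $t_*\ge0$
\[
\int_0^{t_*}\sup_{i+Q}\partial_tv\,dt\le C\ep+C\int_{i+Q^*}\big(v(t_*)-u\big)\,dx.
\]
\end{enumerate}
In the continuous model, (E.4) follows from (E.1) for $t\le1$. For $t\ge1$ one uses the local bound $\sup_{i+Q}\partial_tv(t)\le C\int_{t-1}^t\int_{i+Q^*}\partial_tv$, which holds because $\partial_tv$ is a non-negative solution of the linearized equation.

\subsection{Existence of hulls}

\begin{definition}[Hull]
A \emph{hull} with slope $p$ at force $F$ is a family $(u_z)_{z\in\R}$ of equilibria at force $F$, non-decreasing and left-continuous in $z$, such that
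\[
\tau_{k,l}u_z=u_{z+p\cdot k+l}\qquad\text{for all }(k,l)\in\Z^d\times\Z.
\]
We write $\varphi(z):=u_z(0)$ and $u_{z+}:=\lim_{z'\downarrow z}u_{z'}$.
\end{definition}

The members of a hull are $p$-periodic, $u_{z+}$ is again an equilibrium, and $\varphi(z+1)=\varphi(z)+1$. Moreover,
\begin{equation}\label{e:birk}
|u_z(x+k)-u_z(x)-p\cdot k|\le1\qquad\text{for all }x\in X,\ k\in\Z^d.
\end{equation}

\begin{lemma}\label{l:bounds}
For every hull we have $|F|\le C$. In the continuous model, the derivatives of $u_z$ of orders one, two and three are bounded by $C$.
\end{lemma}

\begin{proof}
In the discrete model, $\A$ is bounded on constant functions by (H.1)--(H.2), so \eqref{e:birk} gives $|\A u_z|\le C$.

In the continuous model, $u_z-p\cdot x$ is bounded by \eqref{e:birk}, and hence so is $\nabla u_z$. Testing the equation with wide cut-off functions gives $|F|\le\sup|\partial_uW|$. By the De Giorgi--Nash estimate and \eqref{e:birk}, for large $r$,
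\[
\osc_Qu_z\le Cr^{-\gamma}\osc_{B_r(0)}u_z+C_r\le Cr^{-\gamma}\osc_Qu_z+C_r',
\]
with a structural $\gamma>0$. Taking $r$ large bounds $\osc_Qu_z$, and interior estimates conclude the proof.
\end{proof}

We need the following result of Aubry--Mather theory, proved in \cite{Mo} for the continuous model and in \cite{MR} for the discrete one. \emph{For every $p$ there is a plane-like equilibrium $u$ with slope $p$ at force $0$ whose translates are totally ordered. If $p\in\Q^d$, one can take for $u$ a minimizer, among $p$-periodic functions, of the energy}
\begin{equation}\label{e:energy}
\frac12\sum_{x\in\Z^d/\Gamma_p}\sum_{h\in N}H_h(u(x),u(x+h))\qquad\text{or}\qquad\int_{\R^d/\Gamma_p}\Big(\frac12A\nabla u\cdot\nabla u+W(x,u)\Big)dx.
\end{equation}
The functions $u_z^0:=\sup\{\tau_{k,l}u\mid p\cdot k+l<z\}$ then form a hull at force $0$. In particular, $F_c\ge0$.

\begin{lemma}\label{l:exist}
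Let $F\ge0$.
\begin{enumerate}
\item[(i)] If $\A\bar u+F\le0$ for some plane-like $\bar u$ with slope $p$, then there is a hull with slope $p$ at force $F$.
\item[(ii)] If $F>F_c(p)$ and $v$ solves \eqref{e:flow} starting from a plane-like equilibrium $u$ with slope $p$, then $\sup_X(v(t)-u)\to\infty$ as $t\to\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), solve \eqref{e:flow} starting from each $u^0_z$. The solution is non-decreasing in time and stays below $\bar u+l$ for a suitable integer $l$. By (E.1) it converges to an equilibrium. The limits are ordered in $z$ and transform correctly under translations, so their left limits in $z$ form a hull. In (ii), $v$ is increasing in time by (E.1). If $v-u$ were bounded, its limit would contradict the definition of $F_c(p)$.
\end{proof}

By Lemmas \ref{l:bounds} and \ref{l:exist}, $F_c$ is locally bounded.

\subsection{Filling the gaps}

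\begin{definition}[Invariant foliation]
An \emph{invariant foliation} is a family $(w_s)_{s\in\R}$ of functions on $X$, called \emph{leaves}, such that $w_s(0)=s$ and:
\begin{enumerate}
\item[(F.1)] every translate of a leaf is a leaf;
\item[(F.2)] if $s\le s'$, then $w_s\le w_{s'}$ and $\|w_{s'}-w_s\|_{C^2(B_r(x))}\le C_r(w_{s'}-w_s)(x)$ for all $x$ and $r$;
\item[(F.3)] the increments $w_s(x+h)-w_s(x)$, $h\in N$, are uniformly bounded in the discrete model, and $\nabla w_s$, $\nabla^2w_s$ are uniformly bounded and Lipschitz in the continuous model.
\end{enumerate}
\end{definition}

By (F.2), the map $s\mapsto w_s(x)$ is a bi-Lipschitz homeomorphism of $\R$. Thus exactly one leaf $w$ passes through each point $(x,r)\in X\times\R$. Given $(k,l)\in\Z^d\times\Z$, we define the \emph{residual} and the \emph{displacement} at that point by
\begin{equation}\label{e:rhosigma}
\rho(x,r):=\A w(x),\qquad\sigma(x,r):=\tau_{k,l}w(x)-w(x).
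\end{equation}
Both functions are continuous and, by (F.1), $\Z^{d+1}$-periodic.

\begin{proposition}[Quadratic bound for the residual]\label{p:fill}
Let $(u_z)$ be a hull with slope $p$ at force $F$, and let $p\cdot k+l>0$. Then there is an invariant foliation, having all the $u_z$ among its leaves, such that
\begin{equation}\label{e:quad}
\sigma\ge0\qquad\text{and}\qquad|\rho+F|\le C\sigma^2.
\end{equation}
The constant $C$ depends also on $|k|$, but not on the size of $p\cdot k+l$.
\end{proposition}

\begin{proof}
Let $g_z:=u_{z+}-u_z$, and consider the functions $u_z+\alpha g_z$ with $z\in\R$ and $\alpha\in[0,1]$. They are totally ordered, and their values at $0$ cover $\R$. The difference between a larger one and a smaller one is a sum of at most three non-negative multiples of differences of ordered equilibria. By (E.3), it satisfies the estimate in (F.2). In particular, each of these functions is determined by its value $s$ at $0$, and we call it $w_s$. Property (F.1) follows from the definition of a hull, and (F.3) from \eqref{e:birk} and Lemma \ref{l:bounds}.

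Let $w=u_z+\alpha g_z$. The function $\alpha\mapsto\A(u_z+\alpha g_z)(x)+F$ vanishes at $\alpha=0$ and $\alpha=1$. Its second derivative is bounded by $Cg_z(x)^2$; in the discrete model we use (E.3) to compare $g_z(x+h)$ with $g_z(x)$. Hence
\[
|\A w(x)+F|\le Cg_z(x)^2.
\]
On the other hand, $\tau_{k,l}u_z=u_{z+p\cdot k+l}\ge u_z+g_z$. Using (E.3) again, we find
\[
\tau_{k,l}w(x)-w(x)\ge(1-\alpha)g_z(x)+\alpha g_z(x+k)\ge C^{-1}g_z(x).
\]
The two inequalities give \eqref{e:quad}.
\end{proof}

\subsection{Compactness}

\begin{proposition}\label{p:compact}
Suppose that there are hulls with slopes $p_n\to p$ at forces $F_n\to F$, and that $p_n\cdot k+l>0$ for all $n$. Then there are a hull $(u_z)$ with slope $p$ at force $F$, and an invariant foliation which has all the $u_z$ among its leaves and satisfies \eqref{e:quad}. The constants are those of Proposition \ref{p:fill}.
\end{proposition}

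\begin{proof}
Let $(u^n_z)$ be the hulls, shifted in $z$ so that $\varphi_n(0)\in[0,1)$. Let $(w_s^n)$ be the foliations given by Proposition \ref{p:fill}. By (F.2), (F.3) and the Arzel\`a--Ascoli theorem, along a subsequence $w^n_s\to w_s$ in $C^2_{loc}$, locally uniformly in $s$. Properties (F.1)--(F.3) and \eqref{e:quad} pass to the limit.

By Helly's theorem we may also assume that $\varphi_n\to\varphi$ at the continuity points of a non-decreasing, left-continuous function $\varphi$. Set $u_z:=w_{\varphi(z)}$. If $z_n\to z$ and $\varphi$ is continuous at $z$, then $u^n_{z_n}=w^n_{\varphi_n(z_n)}\to u_z$. Therefore the equation and the translation rule in the definition of a hull hold for all $z$ outside a countable set. They extend to every $z$ by left-continuity.
\end{proof}

Taking $(k,l)=(0,1)$, we see that there is a hull with slope $p$ at force $F_c(p)$, and that $F_c$ is upper semicontinuous.

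\section{Continuity when the resonances are preserved}\label{s:cont}

We move the large gaps of a hull to their new positions without changing their order. Arguments of this kind go back to Mather's work on the Peierls barrier \cite{Ma87}.

\begin{proof}[Proof of Theorem \ref{t:main}(i)]
By upper semicontinuity, only a lower bound is needed. Let $(u_z)$ be a hull with slope $p$ at force $F_c(p)$, and fix $\delta>0$. Let $B$ be the set of points of $\Z^d$ in a fixed large ball centered at $0$, containing $N$ in the discrete model.

\textbf{Step 1}. We claim that for $p'\in\Pi_p$ close enough to $p$ there is an increasing homeomorphism $\lambda$ of $\R$, commuting with integer translations, such that
\begin{equation}\label{e:repar}
\big|\varphi(\lambda(t+p'\cdot h))-\varphi(\lambda(t)+p\cdot h)\big|\le2\delta\qquad\text{for all }t\in\R,\ h\in B.
\end{equation}
Let $Z:=\{z\mid\varphi(z+)-\varphi(z)\ge\delta\}$ and $Z':=Z-p\cdot B$. Both sets are finite modulo $1$. Choose a point $z_j$ in each coset of $G_p$ that meets $Z$, and set
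\[
\pi(z_j+p\cdot k+l):=z_j+p'\cdot k+l.
\]
This is well defined because $p'\in\Pi_p$. As $p'\to p$, the map $\pi$ tends to the identity uniformly on $Z'$, so it is eventually strictly increasing there. Let $\lambda$ be the piecewise affine function with $\lambda\circ\pi=\mathrm{id}$ on $Z'$, or the identity if $Z=\emptyset$. Then $\lambda$ tends to the identity uniformly as $p'\to p$.

For $z\in Z$ and $h\in B$ we have
\[
\lambda(t+p'\cdot h)>z\iff t>\pi(z-p\cdot h)\iff\lambda(t)+p\cdot h>z.
\]
Hence the left-hand side of \eqref{e:repar} is the $d\varphi$-measure of an interval $[t_1,t_2)$ that does not meet $Z$. The length of this interval tends to $0$ as $p'\to p$, uniformly in $t$. Since all atoms of $d\varphi$ outside $Z$ are smaller than $\delta$, the claim follows.

\textbf{Step 2}. For $i\in\Z^d$, let $y_i:=u_{\lambda(p'\cdot i)-p\cdot i}$. Then
\[
y_i(i+h)=\varphi(\lambda(p'\cdot i)+p\cdot h),\qquad y_{i+h}(i+h)=\varphi(\lambda(p'\cdot i+p'\cdot h)).
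\]
The equilibria $y_i$ and $y_{i+h}$ are ordered. By \eqref{e:repar} and (E.3), for $h\in B$ they differ by at most $C\delta$ in $C^2$ on a fixed large ball around $i$.

Let $\chi$ be the indicator function of $0$ in the discrete model. In the continuous model, let $\chi$ be a smooth function supported in $[-1,1]^d$ with $\sum_i\chi(\cdot-i)=1$. The function $\bar u:=\sum_i\chi(\cdot-i)y_i$ is plane-like with slope $p'$, and near each $i$ it is $C\delta$-close to $y_i$ in $C^2$. Therefore $\A\bar u+F_c(p)\le C\delta$, with $C$ independent of $\delta$. Lemma \ref{l:exist}(i), together with $F_c\ge0$, gives $F_c(p')\ge F_c(p)-C\delta$.
\end{proof}

\section{Positivity at rational slopes}\label{s:pos}

We use the following theorem of Ax \cite{Ax}. \emph{If $f_1,\dots,f_r$, with $r\ge1$, are holomorphic functions on a disc in $\C$ that are linearly independent over $\Q$ modulo constants, then the field $\C(f_1,\dots,f_r,e^{f_1},\dots,e^{f_r})$ has transcendence degree at least $r+1$ over $\C$.}

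\begin{proof}[Proof of Theorem \ref{t:positive}]
Fix $p\in\Q^d$.

\textbf{Step 1: Trigonometric polynomials}. The $p$-periodic functions form a finite-dimensional affine space. We claim that the critical points of \eqref{e:energy} in this space are isolated. A minimizer is then a strict local minimizer. It persists when the term $-F\sum_{x\in\Z^d/\Gamma_p}u(x)$ is added with $F>0$ small, and this gives $F_c(p)>0$.

Suppose that the claim fails. The complex solution set of $\A u=0$ then has positive dimension, so it contains a non-constant holomorphic disc. We regard the values $u(x)$ as holomorphic functions on this disc. Let $r\ge1$ be the dimension of their span over $\Q$ modulo constants, and let $u(x_1),\dots,u(x_r)$ be a basis. Set
\[
Y_j:=e^{2\pi\mathrm{i}u(x_j)},\qquad\mathbb K:=\C(Y_1,\dots,Y_r).
\]
Every $V'(u(x))$ is algebraic over $\mathbb K$.

Let $S$ be the complex span of the constants and of the differences $u(x)-u(0)$. The Laplacian of the finite connected graph $\Z^d/\Gamma_p$ is invertible modulo constant vectors. Hence the equation $\A u=0$ shows that $S$ is also spanned by the constants and the functions $V'(u(x))$. In particular, the elements of $S$ are algebraic over $\mathbb K$, and all the $u(x)$ are algebraic over $\mathbb K(u(0))$.

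By Ax's theorem, $\mathbb K(u(0))$ has transcendence degree at least $r+1$, so $Y_1,\dots,Y_r,u(0)$ are algebraically independent. It follows that $u(0)\notin S$, and therefore $\dim(S/\C)\le r-1$. However, $S$ contains $V'(u(x_1)),\dots,V'(u(x_r))$. These are non-constant Laurent polynomials in $r$ independent variables, one in each, so they are linearly independent modulo constants. This contradiction proves (i).

\textbf{Step 2: Generic potentials}. By Baire's theorem, it suffices to show that the set of $V$ for which $F_c(p)>0$ is open and dense. By Lemma \ref{l:exist}(i), replacing $V$ with $\tilde V$ changes $F_c(p)$ by at most $\sup|\partial_u(V-\tilde V)|$. This gives openness.

For density, let $u$ be a $p$-periodic minimizer with totally ordered translates. By (E.3), two translates are either equal or strictly ordered. In the continuous model their graphs therefore project onto a compact smooth embedded hypersurface $\Sigma\subset\R^{d+1}/\Z^{d+1}$. In the discrete model their values form a finite set $\Sigma\subset\R/\Z$. Let $V_0$ be a smooth function equal to the squared distance from $\Sigma$ near $\Sigma$. On $\Sigma$ we have $\partial_uV_0=0$ and $\partial_u^2V_0>0$. For every $\delta>0$, the function $u$ is thus an equilibrium for $V+\delta V_0$ with positive definite second variation. By the implicit function theorem, it persists for small $F>0$.
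\end{proof}

\section{The jump at resonant slopes}\label{s:jump}

Throughout Sections \ref{s:jump} and \ref{s:calib}, $p$ is a fixed resonant slope, and constants may depend on $p$ and on the structural constants.

Let $p_n\to p$ with $p_n\notin\Pi_p$, and assume that
\[
F_c(p_n)\to F_*.
\]
We know that $0\le F_*\le F_c(p)$. Fix a finite symmetric generating set of $\Gamma_p$. Along a subsequence, one of its elements $k$ satisfies $p_n\cdot k>p\cdot k$ for all $n$. We set $l:=-p\cdot k\in\Z$. Proposition \ref{p:compact} provides a hull $(u_z)$ with slope $p$ at force $F_*$ and an invariant foliation containing it, with
\begin{equation}\label{e:quadstar}
\sigma\ge0,\qquad|\rho+F_*|\le C\sigma^2.
\end{equation}

For $R\ge2\sqrt d$ we introduce the $\Gamma_p$-periodic cut-off function
\[
\theta(x):=\big(1-R^{-1}\operatorname{dist}(x,\Gamma_p)\big)_+.
\]
Let $I_R\subset\Z^d$ be a set of representatives, modulo $\Gamma_p$, of the points $i$ such that $\theta\not\equiv0$ on $i+Q$. This set is finite. If $p\in\Q^d$ we also allow $R=\infty$, in which case $\theta\equiv1$.

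The next proposition is the core of the argument. We prove it in Section \ref{s:calib}.

\begin{proposition}[The crossing estimate]\label{p:cross}
In the setting above, the following statements hold.
\begin{enumerate}
\item[(i)] $\displaystyle F_*\le C\int_Q\int_0^1\sigma(x,r)^2\,dr\,dx$.
\item[(ii)] Let $v$ solve \eqref{e:flow} with $F=F_*+\ep$, starting from a member $u$ of the hull. Suppose that $0<\ep\le M$ and $v(t_*)\le u+M$, and set
\[
m:=\ep\,\#I_R+\sum_{i\in I_R}\int_{i+Q^*}\big(v(t_*)-u\big)\,dx.
\]
Then
\begin{equation}\label{e:cross}
\int_Q\int_{u(x)}^{v(t_*,x)}\sigma(x,r)^2\,dr\,dx\le C_Me^{C_Mm}\Big(\ep+\frac1R\Big),
\end{equation}
where $C_M$ does not depend on $R$, $\ep$, $t_*$ or $u$.
\end{enumerate}
\end{proposition}

\begin{proof}[Proof of Theorem \ref{t:rational}]
Let $p\in\Q^d$, and choose the sequence $(p_n)$ so that $F_*$ is the upper limit to be estimated. Fix $F\in(F_c(p),F_c(p)+1)$, and let $v$ solve \eqref{e:flow} starting from $u:=u_0$.

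We first note that $\osc_X(v(t)-u)\le C$ for all $t$. In the discrete model, the order relations between $u$ and its translates are preserved by the flow, so $v(t)$ satisfies \eqref{e:birk}. In the continuous model, $y=v-u$ solves $\partial_ty-\dv(A\nabla y)=g$ on the torus $\R^d/\Gamma_p$, with $|g|\le C$ and $y(0)=0$. The bound then follows from Duhamel's formula, since the semigroup of $\dv(A\nabla\,\cdot)$ damps oscillations exponentially.

By Lemma \ref{l:exist}(ii), there is consequently a time $t_*$ at which $u+1\le v(t_*)\le u+C$. We apply Proposition \ref{p:cross} with $R=\infty$ and $\ep=F-F_*$, noting that $m\le C$. Since $\sigma$ is periodic in $r$, we obtain
\[
F_*\le C\int_Q\int_{u(x)}^{v(t_*,x)}\sigma^2\,dr\,dx\le C_1(F-F_*).
\]
Letting $F\downarrow F_c(p)$ gives the result with $\kappa=C_1/(1+C_1)$.
\end{proof}

When $p$ is resonant but not rational, the quotient $X/\Gamma_p$ is unbounded, and the quantity $m$ is not controlled over a full period of the motion. We therefore follow the solution only while it crosses a single gap.

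\begin{proof}[Proof of Theorem \ref{t:main}(ii)]
By Theorem \ref{t:rational}, we may assume that $p\notin\Q^d$, so that $G_p$ is dense. Suppose by contradiction that $F_*=F_c(p)>0$ for some sequence $(p_n)$ as above.

\textbf{Step 1: Choice of a gap}. By Proposition \ref{p:cross}(i), $\sigma$ does not vanish identically on some leaf $w_s$. By (F.2), it is then positive on the whole leaf. On the other hand, $\sigma$ vanishes on all the $u_z$ and $u_{z+}$, because they are $p$-periodic. Hence $w_s$ lies strictly inside a gap of the hull. After a shift of the parameter $z$, we may assume that $u_0<w_s<u_{0+}$. Then
\[
\beta:=\int_Q\int_{u_0(x)}^{u_{0+}(x)}\sigma(x,r)^2\,dr\,dx>0.
\]

\textbf{Step 2: A bound on $m$ independent of $R$}. Fix $R<\infty$. The numbers $p\cdot i$, $i\in I_R$, are distinct modulo $1$. Choose $\ell\in(0,1/2)$ so small that the intervals $[p\cdot i-\ell,p\cdot i+\ell]$ are pairwise disjoint modulo $1$. By (E.3),
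\begin{equation}\label{e:mass}
\sum_{i\in I_R}\int_{i+Q^*}(u_\ell-u_{-\ell})\,dx\le C\sum_{i\in I_R}\big(\varphi(p\cdot i+\ell)-\varphi(p\cdot i-\ell)\big)\le C,
\end{equation}
where $C$ does not depend on $R$.

Let $\ep_j\downarrow0$, and let $v^j_z(t)$ be the solution of \eqref{e:flow} with $F=F_*+\ep_j$ and datum $u_z$. These solutions are increasing in $t$, non-decreasing in $z$, and obey the same translation rule as the hull. Since $F>F_c(p)$, Lemma \ref{l:exist}(ii) and (E.1) give times $t_j\ge0$ such that
\begin{equation}\label{e:touch}
\sup_X\big(v^j_{-\ell}(t_j)-u_\ell\big)=0.
\end{equation}
In particular, $v^j_{-\ell}(t_j)\le u_\ell\le u_{-\ell}+1$. Proposition \ref{p:cross}(ii) with $M=1$, together with \eqref{e:mass}, yields
\begin{equation}\label{e:upper}
\limsup_{j\to\infty}\int_Q\int_{u_{-\ell}(x)}^{v^j_{-\ell}(t_j,x)}\sigma^2\,dr\,dx\le\frac CR.
\end{equation}

\textbf{Step 3: The gap has been crossed}. By \eqref{e:touch}, there are points $x_j$ at which $u_\ell-v^j_{-\ell}(t_j)\le1/j$. Choose $(k_j,l_j)$ such that $x_j-k_j\in Q$ and $\zeta_j:=p\cdot k_j+l_j\in[0,1)$. Along a subsequence, $\zeta_j$ converges. Since $G_p$ is dense, there is a fixed pair $(k',l')$ such that
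\[
\eta_j:=\zeta_j+p\cdot k'+l'\in(-\ell,0)\qquad\text{for all large }j.
\]
The function
\[
y_j:=u_{\ell+\eta_j}-v^j_{-\ell+\eta_j}(t_j)=\big(u_\ell-v^j_{-\ell}(t_j)\big)(\cdot+k_j+k')
\]
is non-negative, and it is at most $1/j$ at some point of the fixed set $Q-k'$. Since $\partial_tv^j_z\ge0$, we also have
\[
\A u_{\ell+\eta_j}-\A v^j_{-\ell+\eta_j}(t_j)\le\ep_j.
\]
Hence (E.2) gives $\int_Qy_j\to0$. By monotonicity in $z$,
\[
v^j_{-\ell}(t_j)\ge v^j_{-\ell+\eta_j}(t_j)=u_{\ell+\eta_j}-y_j\ge u_{0+}-y_j.
\]
As $u_{-\ell}\le u_0$ and $\sigma$ is bounded, the left-hand side of \eqref{e:upper} is at least $\beta$. Thus $\beta\le C/R$ for every large $R$, which is impossible.
\end{proof}

The last assertion of Theorem \ref{t:main} follows from (i) and (ii). Indeed, $F_c$ is non-negative and upper semicontinuous, so it is continuous wherever it vanishes.

\section{Calibration of the energy along the foliation}\label{s:calib}

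This section contains the proof of Proposition \ref{p:cross}. We keep its notation, and we allow constants to depend on $M$. The solution $v$ is $p$-periodic and satisfies $u\le v\le u+M$ on $[0,t_*]$. Hence its increments are bounded in the discrete model. In the continuous model $\nabla v$ is bounded, because $v-u$ is a bounded solution of a linear parabolic equation with bounded right-hand side and zero initial datum.

\begin{lemma}[The calibration]\label{l:calib}
The residual has zero mean, that is,
\begin{equation}\label{e:mean}
\int_Q\int_0^1\rho(x,r)\,dr\,dx=0.
\end{equation}
Moreover, there is a Lipschitz function $\E\colon[0,t_*]\to[0,\infty)$ with $\E(0)=0$ such that
\begin{equation}\label{e:deriv}
\E'(t)\le-\int_{X/\Gamma_p}\theta^2\,\partial_tv\,\big(\A v-\rho(x,v)\big)\,dx+\frac CR\int_{\{\theta>0\}/\Gamma_p}\partial_tv\,dx
\end{equation}
for almost every $t$, and
\begin{equation}\label{e:coerc}
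\int_{i+Q}\theta^2\sigma(x,v)^2\,dx\le C\Big(\E(t)+\frac1R\Big)
\end{equation}
for every $t$ and every $i\in\Z^d$.
\end{lemma}

We prove the lemma separately for the two models.

\subsection{The family of bond potentials}

\begin{proof}[Proof of Lemma \ref{l:calib} in the discrete model]
\textbf{Step 1: Splitting the potential}. For $h\in N$, let $T_h(s):=w_s(h)$. By (F.1), every leaf $w$ satisfies $w(x+h)=T_h(w(x))$ for all $x$. The map $T_h$ is an increasing bi-Lipschitz homeomorphism that commutes with integer translations, and $T_{-h}=T_h^{-1}$. The residual does not depend on $x$, and
\[
\rho(s)=\sum_{h\in N}\Phi_h'(s),\qquad\text{where}\quad\Phi_h(s):=-\int_0^s\partial_1H_h(r,T_hr)\,dr.
\]
By (H.1) and a change of variables in the term with index $-h$,
\[
\int_0^1(\Phi_h'+\Phi_{-h}')\,ds=-\int_0^1\frac{d}{dr}H_h(r,T_hr)\,dr=0.
\]
This proves \eqref{e:mean}.

We define the excess of a bond by
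\[
D_h(s,s'):=\int_{T_hs}^{s'}\int_s^{T_{-h}r'}\big(-\partial_1\partial_2H_h\big)(r,r')\,dr\,dr'.
\]
Fubini's theorem gives $D_h(s,s')=D_{-h}(s',s)$, and differentiation gives
\begin{equation}\label{e:dD}
\partial_1D_h(s,s')=\partial_1H_h(s,s')-\partial_1H_h(s,T_hs).
\end{equation}
Thus $D_h(s,s')=H_h(s,s')+\Phi_h(s)+\Phi_{-h}(s')$ up to an additive constant. Moreover, $D_h(s+1,s'+1)=D_h(s,s')$. By (H.2) and the bi-Lipschitz bounds for $T_h$,
\begin{equation}\label{e:Dbounds}
C^{-1}|s'-T_hs|^2\le D_h(s,s')\le C|s'-T_hs|^2,\qquad|\partial_1D_h(s,s')|\le C|s'-T_hs|.
\end{equation}
We set
\[
\E(t):=\frac12\sum_{x\in\Z^d/\Gamma_p}\sum_{h\in N}\theta(x)\theta(x+h)\,D_h\big(v(t,x),v(t,x+h)\big).
\]
Since $v(0)=u$ is a leaf, $\E(0)=0$.

\textbf{Step 2: The derivative}. By the symmetry of $D_h$,
\[
\E'(t)=\sum_{x\in\Z^d/\Gamma_p}\theta(x)\,\partial_tv(x)\sum_{h\in N}\theta(x+h)\,\partial_1D_h(v(x),v(x+h)).
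\]
Replacing $\theta(x+h)$ with $\theta(x)$ changes the inner sum by at most $C/R$, by \eqref{e:Dbounds} and the bound on the increments of $v$. By \eqref{e:dD},
\[
\sum_{h\in N}\partial_1D_h(v(x),v(x+h))=-\A v(x)+\rho(v(x)).
\]
This proves \eqref{e:deriv}.

\textbf{Step 3: The displacement}. Fix $x$, and join it to $x+k$ by a path $x=x_0,\dots,x_n=x+k$, where $n\le C$ and the steps $h_j=x_j-x_{j-1}$ belong to $N$. Let $w$ be the leaf through $(x,v(x))$, and set $b_j:=|v(x_j)-w(x_j)|$. Then $b_0=0$ and
\[
b_j\le|v(x_j)-T_{h_j}v(x_{j-1})|+Cb_{j-1}.
\]
Since $v$ is $p$-periodic, $v(x+k)=v(x)-l$, and therefore $b_n=\sigma(x,v(x))$. By \eqref{e:Dbounds},
\[
\sigma(x,v(x))^2\le C\sum_{j=1}^nD_{h_j}(v(x_{j-1}),v(x_j)).
\]
The terms in this sum are bounded, and $\theta(x)^2\le\theta(x_{j-1})\theta(x_j)+C/R$. This gives \eqref{e:coerc}.
\end{proof}

\begin{remark}
If $H_h(s,s')=\frac12J(h)(s-s')^2$, then $(\Phi_h+\Phi_{-h})'(s)=J(h)(T_hs+T_h^{-1}s-2s)$. When $T_h$ is a shift along a monotone profile, this is the derivative of the potential that \cite{AB} associates with the inverse of the profile and with a kernel concentrated at two opposite points. Step 1 is thus the lattice form of the decomposition in \cite[Section 8]{DT}.
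\end{remark}

\subsection{The slope field}

\begin{proof}[Proof of Lemma \ref{l:calib} in the continuous model]
\textbf{Step 1: The residual}. Define $P\colon\R^{d+1}\to\R^d$ by $P(x,w(x)):=\nabla w(x)$ for every leaf $w$. The field $P$ is $\Z^{d+1}$-periodic by (F.1). It is Lipschitz in the vertical direction by (F.2), and along the leaves by (F.3). Hence it is bounded and Lipschitz. At every point where $P$ is differentiable, the chain rule along the leaf through that point gives
\begin{equation}\label{e:HJ}
\rho=\dv_x(AP)+AP\cdot\partial_rP-\partial_uW=\dv_x(AP)+\partial_r\Big(\frac12AP\cdot P-W\Big).
\end{equation}
Integrating over a period cell proves \eqref{e:mean}. We set
\[
\xi:=\nabla v-P(x,v),\qquad\E(t):=\frac12\int_{\R^d/\Gamma_p}\theta^2A\xi\cdot\xi\,dx.
\]
The field $\xi$ is bounded and $\Gamma_p$-periodic, and it vanishes at $t=0$.

\textbf{Step 2: The derivative}. The solution $v$ is smooth and $\partial_tv>0$, so $(t,x)\mapsto(x,v(t,x))$ is a local diffeomorphism. Consequently, $P$ is differentiable at $(x,v(t,x))$ for almost every $(t,x)$. For almost every $t$, an integration by parts gives
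\begin{align*}
\E'(t)&=\int\theta^2A\xi\cdot\big(\nabla\partial_tv-\partial_rP\,\partial_tv\big)\,dx\\
&=-\int\theta^2\,\partial_tv\,\big(\dv(A\xi)+A\xi\cdot\partial_rP\big)\,dx-2\int\theta\,\partial_tv\,A\xi\cdot\nabla\theta\,dx.
\end{align*}
Since $A$ is symmetric, \eqref{e:HJ} yields
\[
\dv(A\xi)+A\xi\cdot\partial_rP=\dv(A\nabla v)-\dv_x(AP)-AP\cdot\partial_rP=\A v-\rho(x,v).
\]
As $|\nabla\theta|\le1/R$, we obtain \eqref{e:deriv}.

\textbf{Step 3: The displacement}. Fix $x$, let $w$ be the leaf through $(x,v(x))$, and set $b(\alpha):=(v-w)(x+\alpha k)$ for $\alpha\in[0,1]$. Then $b(0)=0$. Since $v$ is $p$-periodic, $|b(1)|=\sigma(x,v(x))$. Since $P$ is Lipschitz,
\[
|b'(\alpha)|\le|k|\,|\xi(x+\alpha k)|+C|b(\alpha)|.
\]
Therefore
\[
\sigma(x,v(x))^2\le C\int_0^1|\xi(x+\alpha k)|^2\,d\alpha.
\]
We multiply by $\theta(x)^2\le\theta(x+\alpha k)^2+C/R$ and integrate over $i+Q$. Each cube $i+\alpha k+Q$ projects injectively to $\R^d/\Gamma_p$, so \eqref{e:coerc} follows.
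\end{proof}

\subsection{The crossing estimate}

\begin{proof}[Proof of Proposition \ref{p:cross}]
Statement (i) follows by integrating \eqref{e:quadstar} and using \eqref{e:mean}.

For (ii), let
\[
\mu(t):=\sum_{i\in I_R}\sup_{i+Q}\partial_tv(t).
\]
By (E.4), $\int_0^{t_*}\mu\,dt\le Cm$. Since $\A v=\partial_tv-F_*-\ep$ and $\partial_tv\ge0$, inequality \eqref{e:quadstar} gives
\[
-\big(\A v-\rho(x,v)\big)\le\ep+C\sigma(x,v)^2.
\]
We insert this bound in \eqref{e:deriv}, split the integrals over the cells $i+Q$ with $i\in I_R$, and apply \eqref{e:coerc} on each cell. The result is
\[
\E'(t)\le C\mu(t)\Big(\E(t)+\ep+\frac1R\Big).
\]
As $\E(0)=0$, Gronwall's lemma yields $\E(t)\le e^{Cm}(\ep+1/R)$ on $[0,t_*]$.

Finally, $\theta\ge1/2$ on $Q$. Changing variables $r=v(t,x)$ and using \eqref{e:coerc} once more, we find
\[
\int_Q\int_{u(x)}^{v(t_*,x)}\sigma^2\,dr\,dx=\int_0^{t_*}\int_Q\sigma(x,v)^2\,\partial_tv\,dx\,dt\le C\int_0^{t_*}\mu(t)\Big(\E(t)+\frac1R\Big)dt.
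\]
The right-hand side is at most $Cme^{Cm}(\ep+1/R)$. This proves \eqref{e:cross}.
\end{proof}

\end{document}
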